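\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}

\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\HC}{\mathcal{HC}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\Spe}{\mathrm{Sp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
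\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\thk}{th}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Higher structure in the Lefschetz principle]
{Higher structure in the Lefschetz principle for $\GL(n,\bC)$ and $\GL(m,\mathbb Q_p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan and Wong constructed an exact functor from Harish-Chandra modules of $\GL_n(\bC)$ to modules of the graded Hecke algebra $\bH_m$, and showed that it respects induced, standard, irreducible and unitary modules. We determine its effect on morphisms and extensions. The functor identifies a Serre quotient of the category of all $(\frg,K)$-modules with a subquotient of the category of all $\bH_m$-modules, and the whole category of $(\frg,K)$-modules is recovered from these subquotients by an inverse limit. We give a sharp range of degrees in which Ext-groups are preserved. We also find all infinitesimal characters at which the functor is fully faithful, and show that it then preserves every Ext-group. As applications, we decompose the derived category of $\bH_m$ into pieces coming from $\GL_1(\bC),\ldots,\GL_m(\bC)$, and confirm an expectation of Chan and Wong on quotients of tensor products.
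\end{abstract}

\maketitle

\section{Introduction} \label{s intro}

According to the Lefschetz principle of Harish-Chandra, a statement on representations of real groups should have a counterpart for $p$-adic groups. For general linear groups, several such parallels are explained by functors of Schur-Weyl type. Arakawa-Suzuki \cite{AS98} studied these functors on the category $\mathcal O$, and Ciubotaru-Trapa \cite{CT12} defined them for $\GL_n(\mathbb R)$. The target is the module category of the graded Hecke algebra $\bH_m$, which governs the Iwahori component of $\GL_m(\mathbb Q_p)$ by \cite{Bo76, Lu89}.

Let $K=U(n)$ and let $V$ be the conjugate standard representation of $\GL_n(\bC)$. Chan-Wong \cite{CW23} introduced the exact functor
\[ \Gamma_{n,m}(X)=(X\otimes V^{\otimes m})^K \]
from $(\frg,K)$-modules of $\GL_n(\bC)$ to $\bH_m$-modules. Their main theorem \cite[Theorem 1.1]{CW23} says that it commutes with parabolic induction, and that it takes a standard, irreducible or unitary module to a module of the same kind or to zero. Whether it also preserves higher structure, such as spaces of morphisms and extensions, is left open in \cite[Section 12.2]{CW23}.

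Since then, Huang \cite{Hu24} has shown that $\Gamma_{n,m}$ relates translation functors to Jacquet functors. Deng-Huang-Xu-Zhao \cite{DHXZ25} have shown that, for integral infinitesimal characters twisted far enough by a character, it is dual on Grothendieck groups to an open immersion of spaces of Langlands parameters. The closest result on morphisms is due to Fujita \cite{Fu18}. Using tilting modules, he proved that the Arakawa-Suzuki functor is fully faithful on a block of the deformed category $\mathcal O$.

The goal of this paper is to answer the question of Chan-Wong for all $n$, all $m$ and all infinitesimal characters, including the singular and non-integral ones, and with no preliminary twist.

We first fix some notation. Let $F_\gamma$ be the $K$-type of highest weight $\gamma=(\gamma_1\geq\dots\geq\gamma_n)$. Let $\cM_{n,m}$ be the category of all $(\frg,K)$-modules whose $K$-types satisfy $\sum_i\gamma_i=m$, and let $\cN_{n,m}$ be the Serre subcategory of those whose $K$-types also satisfy $\gamma_n\leq 0$. The \emph{level} of a non-zero $\bH_m$-module is the largest $k\le m$ for which it has a non-zero $S_k$-fixed vector. For an irreducible module, this is the number of segments in its Langlands parameter. Let $\cA_m^{\leq n}$ be the category of all $\bH_m$-modules of level at most $n$, and form the Serre quotient $\cL_{n,m}=\cA_m^{\leq n}/\cA_m^{\leq n-1}$.

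\begin{theorem}[=Theorems \ref{thm layer} and \ref{thm limit}] \label{intro equivalence}
The functor $\Gamma_{n,m}$ induces an equivalence
\[ \cM_{n,m}/\cN_{n,m}\ \simeq\ \cL_{n,m}, \]
and the same holds for modules of finite length. Moreover, there is an equivalence
\[ \cM_{n,m}\ \simeq\ \varprojlim_k \cL_{n,m+kn}, \]
where the transition functors are the highest Bernstein-Zelevinsky derivatives.
\end{theorem}

We turn to extensions. Let $\HC_{n,m}\subset\cM_{n,m}$ consist of the modules of finite length. Since $\Gamma=\Gamma_{n,m}$ is exact, it induces maps
\[ \Gamma^i_{X,Y}:\Ext^i_{\frg,K}(X,Y)\longrightarrow \Ext^i_{\bH_m}(\Gamma(X),\Gamma(Y)). \]
For an irreducible module $J=J(\lambda_L,\lambda_R)$, define its \emph{thickness} by $\thk(J)=\min_i(\lambda_{L,i}-\lambda_{R,i})$. For $t\in\{0,1\}$, let $a_t(X)$ be the least $i$ such that $\Ext^i_{\frg,K}(X,J)\neq0$ for some irreducible $J$ with $\thk(J)<t$, or $\infty$ if there is none. Define $b_t(Y)$ in the same way from $\Ext^i_{\frg,K}(J,Y)$. Put
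\begin{equation} \label{eq ranges}
r(X,Y)=\min\{a_0(X)+b_0(Y),\ a_1(X)+b_1(Y)+1\},\qquad r(X)=\min\{a_0(X),\ a_1(X)+1\},
\end{equation}
so that $r(X,Y)\geq r(X)$.

\begin{theorem}[=Theorems \ref{thm range}, \ref{thm exact range} and \ref{thm standard}] \label{intro ext}
Let $X,Y\in\HC_{n,m}$.
\begin{enumerate}
\item The map $\Gamma^i_{X,Y}$ is bijective for $i\leq r(X,Y)-2$ and injective for $i=r(X,Y)-1$.
\item If $r=r(X)$ is finite, there is an irreducible $J\in\HC_{n,m}$ such that $\Gamma^{r-1}_{X,J}$ is not surjective or $\Gamma^{r}_{X,J}$ is not injective. Hence $\Gamma$ preserves all the groups $\Ext^i(X,-)$ if and only if $a_1(X)=\infty$.
\item If $X$ is a standard module whose Langlands quotient has positive thickness, then $a_1(X)=\infty$.
\end{enumerate}
\end{theorem}

Part (2) says that, for every $X$, the range which (1) provides uniformly in $Y$ is exact. Neither of the two terms in $r(X,Y)$ can be increased in general, see Propositions \ref{prop sharp one} and \ref{prop sharp two}. Outside the range, the failure is measured by an explicit complex: for all $X$ and $Y$, the Koszul complex of $(\Gamma(X),\Gamma(Y))$ is a quotient of the relative Lie algebra complex of $(X,Y)$ (Theorem \ref{thm koszul}).

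We do not have a closed formula for $a_t(X)$ in terms of the parameter of a general irreducible $X$. For a whole infinitesimal character $\lambda=(\lambda_L,\lambda_R)$, however, the answer is explicit. Let $\HC_\lambda\subset\HC_{n,m}$ be the corresponding summand, and let $\cH_\lambda$ be the Serre subcategory of finite-dimensional $\bH_m$-modules generated by its image.

\begin{theorem}[=Theorems \ref{thm disjoint} and \ref{thm thick}] \label{intro blocks}
Suppose that $\Gamma$ is non-zero on $\HC_\lambda$.
\begin{enumerate}
\item The functor $\HC_\lambda/\ker\Gamma\to\cH_\lambda$ is an equivalence if and only if $\lambda_{L,i}\neq\lambda_{R,j}$ for all $i,j$.
\item The functor $\HC_\lambda\to\cH_\lambda$ is fully faithful if and only if $\lambda_{L,i}-\lambda_{R,j}\notin\bZ_{\leq0}$ for all $i,j$. In that case it is an equivalence, and $\Gamma^i_{X,Y}$ is bijective for all $i$ whenever $X$ or $Y$ lies in $\HC_\lambda$.
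\end{enumerate}
\end{theorem}

The condition in (2) can always be reached by twisting with a character. Thus every block of Harish-Chandra modules of $\GL_n(\bC)$ is a Serre subcategory of $\bH_m$-modules for some $m$, with the same Ext-groups. In Section \ref{s applications} we obtain a semiorthogonal decomposition of the derived category of $\bH_m$ whose $n$-th piece comes from $\GL_n(\bC)$. We also confirm the expectation on quotients of tensor products stated after \cite[Corollary 11.2]{CW23}.

The main step is to resolve the images of projective $(\frg,K)$-modules (Theorem \ref{thm resolution}). After passing to associated graded modules, this is a question on the Schur complexes \cite{ABW82} of a generic square matrix, which we reduce to Kostant's theorem \cite{Ko61}. The reduction exchanges even and odd variables. This device is known from the work of Cheng-Kwon-Lam \cite{CKL08} on tensor modules of general linear Lie superalgebras.

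\section{Preliminaries} \label{s prelim}

We follow the conventions of \cite{CW23}. Ext-groups are taken in the category of all $(\frg,K)$-modules or of all $\bH_m$-modules.

\subsection{Complex groups}

Let $\frg_0=\mathfrak{gl}_n(\bC)$, with matrix units $E_{ab}$. As in \cite[Section 2.1]{CW23}, the complexified Lie algebra of $\GL_n(\bC)$ is $\frg=\frg_0\oplus\frg_0$, and
\[ \frk=\{(-E^t,E)\},\qquad \frp=\{(E^t,E)\}. \]
The ideal $\frr=0\oplus\frg_0$ is another $K$-stable complement to $\frk$. A matrix $g$ acts on $V=\bC^n$ by $\bar g$, and $(E,E')\in\frg$ acts by $E'$. This identifies the complexification of $K$ with $\GL(V)$. It also identifies each of the $K$-modules $\frp$ and $\frr$ with $\End(V)$.

For a non-increasing $\gamma\in\bZ^n$, let $\bS_\gamma V$ be the irreducible $\GL(V)$-module of highest weight $\gamma$, so that $F_\gamma=(\bS_\gamma V)^*$. Write $|\gamma|=\sum_i\gamma_i$. We call $F_\gamma$ \textbf{polynomial} if $\gamma_n\geq0$ and \textbf{positive} if $\gamma_n\geq1$. We use the same words for direct sums of such $K$-types.

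Under the centre of $K$, every $(\frg,K)$-module is a direct sum of modules from the categories $\cM_{n,m}$, $m\in\bZ$. For a finite-dimensional $K$-module $F$, put
\[ P(F)=U(\frg)\otimes_{U(\frk)}F\cong U(\frr)\otimes F,\qquad P_\gamma=P(F_\gamma). \]
Then $\Hom_{\frg,K}(P(F),Y)=\Hom_K(F,Y)$, so $P(F)$ is finitely generated and projective.

We use the following standard facts (see \cite{KV95, BW00}). Irreducible $(\frg,K)$-modules are admissible. A finitely generated $(\frg,K)$-module killed by an ideal of finite codimension in the centre $Z(\frg)$ of $U(\frg)$ has finite length. All Ext-groups between modules with different infinitesimal characters vanish (Wigner's lemma).

For $a-b\in\bZ$, let $\chi_{a,b}(z)=z^a\bar z^b$. For $\lambda_L,\lambda_R\in\bC^n$ with $\mu=\lambda_L-\lambda_R\in\bZ^n$, let
\[ X(\lambda_L,\lambda_R)=\chi_{\lambda_{L,1},\lambda_{R,1}}\times\dots\times\chi_{\lambda_{L,n},\lambda_{R,n}} \]
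be the normalized principal series. Let $J(\lambda_L,\lambda_R)$ be its irreducible subquotient containing the $K$-type of extremal weight $\mu$. By \cite{Zh74}, these are all the irreducible modules, and the parameter is unique up to a simultaneous permutation of $\lambda_L$ and $\lambda_R$. The infinitesimal character is the pair $(\lambda_L,\lambda_R)$ up to independent permutations. The principal series is \textbf{standard} if $\mathrm{Re}(\lambda_L+\lambda_R)$ is dominant, and then $J(\lambda_L,\lambda_R)$ is its unique irreducible quotient.

\begin{lemma} \label{lem thickness}
Let $J=J(\lambda_L,\lambda_R)$. Then $\thk(J)$ is the largest value of $\gamma_n$ over the $K$-types $F_\gamma$ of $J$. Any other composition factor $J'=J(\lambda_L',\lambda_R')$ of $X(\lambda_L,\lambda_R)$ satisfies $\thk(J')\leq\thk(J)$ and $\|\lambda_L'-\lambda_R'\|>\|\lambda_L-\lambda_R\|$.
\end{lemma}

\begin{proof}
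The multiplicity of $F_\gamma$ in $X(\lambda_L,\lambda_R)$ is the multiplicity of the weight $\mu$ in $F_\gamma$. If it is non-zero, then $\gamma_n\leq\min_i\mu_i$, and $\|\gamma\|>\|\mu\|$ unless $\mu$ is extremal. The $K$-type of extremal weight $\mu$ occurs once, lies in $J$, and has $\gamma_n=\min_i\mu_i$. This proves the first claim. For the second, apply the inequalities to the $K$-type of $J'$ with extremal weight $\lambda'_L-\lambda'_R$.
\end{proof}

Let $\chi(g)=\overline{\det g}^{\,-1}$, so that $\chi^{-1}=\wedge^nV$. Tensoring with $\chi$ adds $(1,\dots,1)$ to the highest weight of each $K$-type, and subtracts $(1,\dots,1)$ from $\lambda_R$. It preserves standard modules.

\subsection{Graded Hecke algebras}

The algebra $\bH_m$ is generated by $\bC[S_m]$ and $\bC[y]=\bC[y_1,\dots,y_m]$, with the relations $s_iy_i-y_{i+1}s_i=1$ and $s_iy_j=y_js_i$ for $j\neq i,i+1$. We set $\bH_0=\bC$. Multiplication gives $\bH_m\cong\bC[y]\otimes\bC[S_m]$, and the centre is $\bC[y]^{S_m}$ \cite{Lu89}.

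For a partition $\beta$ of $m$, let $\ell(\beta)$ be its number of parts, and let $\sigma_\beta$ be the Specht module of $\beta$ \emph{tensored with the sign character}. Thus $\sigma_{(1^m)}$ is trivial. By the branching rule, $\sigma_\beta$ has a non-zero $S_k$-fixed vector if and only if $k\leq\ell(\beta)$. So $M$ lies in $\cA_m^{\leq n}$ if and only if every $\sigma_\beta$ in $M$ has $\ell(\beta)\leq n$. Let $\cH_m^{\leq n}$ consist of the finite-dimensional modules in $\cA_m^{\leq n}$. We write
\[ Q_\beta=\bH_m\otimes_{\bC[S_m]}\sigma_\beta, \]
a projective $\bH_m$-module.

For a segment $\Delta=[a,b]$, let $\St(\Delta)$ be the one-dimensional module on which each $s_i$ acts by $-1$ and $(y_1,y_2,\dots)$ acts by $(a,a+1,\dots,b)$. For a multisegment $\frm=\{\Delta_1,\dots,\Delta_k\}$, ordered so that the real parts of the left endpoints do not increase, the standard module is the induced module $\Std(\frm)=\St(\Delta_1)\times\dots\times\St(\Delta_k)$. It does not depend on the choice of such an order, and it has a unique irreducible quotient $\St(\frm)$. The map $\frm\mapsto\St(\frm)$ classifies the irreducible modules (\cite{Ze80}, see \cite[Section 2.4]{CW23}).

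For $\tau\in\mathrm{Irr}(S_j)$ and an $\bH_{m+j}$-module $M$, the Bernstein-Zelevinsky derivative is $\mathbf{BZ}_\tau(M)=\Hom_{S_j}(\tau,M)$. Here $y_l,s_l\in\bH_m$ act through $y_{j+l},s_{j+l}$.

\subsection{The Arakawa-Suzuki type functor}

On $X\otimes V^{\otimes m}$, write $E^{(0)}$ for the action of $(0,E)$ on $X$, and $E^{(l)}$ for the action of $E$ on the $l$-th copy of $V$. For $k\neq l$, put $\Omega_{kl}=\sum_{a,b}E_{ab}^{(k)}E_{ba}^{(l)}$. The action of $\bH_m$ on $\Gamma_{n,m}(X)$ is given by
\[ s_l\mapsto-\Omega_{l,l+1},\qquad y_l\mapsto\sum_{0\leq k<l}\Omega_{kl}+\frac n2 . \]
In particular, $S_m$ acts on $V^{\otimes m}$ by permutations twisted by the sign character. The definition makes sense for every $(\frg,K)$-module, and $\Gamma_{n,m}$ kills $\cM_{n,m'}$ for $m'\neq m$. Unless stated otherwise, we fix $n\geq1$ and $m\geq0$, and write $\Gamma=\Gamma_{n,m}$.

For any locally finite $K$-module $X$, Schur-Weyl duality gives a natural isomorphism of $S_m$-modules
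\begin{equation} \label{eq SW}
(X\otimes V^{\otimes m})^K\cong\bigoplus_{\beta\vdash m,\ \ell(\beta)\leq n}\sigma_\beta\otimes\Hom_K(F_\beta,X).
\end{equation}
Hence $\Gamma$ maps $\cM_{n,m}$ to $\cA_m^{\leq n}$, and $\Gamma(X)\in\cA_m^{\leq n-1}$ if and only if $X\in\cN_{n,m}$.

When $\lambda_L-\lambda_R\in\bZ_{\geq0}^n$, let $\frm(\lambda_L,\lambda_R)$ consist of the non-empty segments among $[\lambda_{R,i}+\frac12,\lambda_{L,i}-\frac12]$. We need the following results of Chan-Wong.

\begin{theorem}[{\cite[Theorems 5.7, 6.4, 8.2 and 9.4]{CW23}}] \label{thm CW} \
\begin{enumerate}
\item For Harish-Chandra modules $Y_1$ of $\GL_{n_1}(\bC)$ and $Y_2$ of $\GL_{n_2}(\bC)$,
\[ \Gamma_{n_1+n_2,m}(Y_1\times Y_2)\cong\bigoplus_{m_1+m_2=m}\Gamma_{n_1,m_1}(Y_1)\times\Gamma_{n_2,m_2}(Y_2). \]
\item Let $J=J(\lambda_L,\lambda_R)\in\HC_{n,m}$ with $\thk(J)\geq0$. Then $\Gamma(J)\cong\St(\frm(\lambda_L,\lambda_R))$. If $X(\lambda_L,\lambda_R)$ is standard, its image is $\Std(\frm(\lambda_L,\lambda_R))$.
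\item For a partition $\beta$ of $j$ with $\ell(\beta)\leq n$, there is a natural isomorphism
\[ \mathbf{BZ}_{\sigma_\beta}(\Gamma_{n,m+j}(X))\cong\Gamma_{n,m}(X\otimes\bS_\beta V). \]
\end{enumerate}
\end{theorem}

Part (3) holds for every $(\frg,K)$-module $X$. Indeed, the two sides have the same underlying space, and $\sum_{k=0}^j\Omega_{k,j+l}$ is the operator $\Omega_{0l}$ for the module $X\otimes V^{\otimes j}$.

By \eqref{eq SW} and Lemma \ref{lem thickness}, $\Gamma(J)=0$ when $\thk(J)<0$, and $J\in\cN_{n,m}$ exactly when $\thk(J)\leq 0$. A multisegment $\frm$ with $k\geq 1$ segments comes from an irreducible module of $\GL_k(\bC)$ of positive thickness. Therefore $\St(\frm)$ has level $k$.

\subsection{Duality} \label{ss duality}

We use the linear version of the duality in \cite[Remark 7.9]{CW23}. For $X\in\cM_{n,m}$, let $X^\bullet$ be the space of $K$-finite linear forms on $X$, with
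\[ ((E,E')f)(x)=f((E^t,E'^t)x),\qquad (kf)(x)=f(k^tx). \]
This is an exact contravariant functor which preserves the set of $K$-types. On $\HC_{n,m}$ we have $X^{\bullet\bullet}=X$. For irreducible $J$ we have $J^\bullet\cong J$, since every matrix is conjugate to its transpose and so the two modules have the same character. For an $\bH_m$-module $M$, let $M^\bullet$ be the full linear dual, on which $\bH_m$ acts through the anti-automorphism fixing all $s_l$ and $y_l$.

In either category, both $\Hom(X,Y^\bullet)$ and $\Hom(Y,X^\bullet)$ are the space of contravariant bilinear forms on $X\times Y$. It follows that $\bullet$ takes projectives to injectives, and that
\begin{equation} \label{eq ext duality}
\Ext^i(X,Y^\bullet)\cong\Ext^i(Y,X^\bullet).
\end{equation}
In particular, $b_t(Y)=a_t(Y^\bullet)$.

Pair $X^\bullet\otimes V^{\otimes m}$ with $X\otimes V^{\otimes m}$ using the standard symmetric bilinear form on $V$. Each $\Omega_{kl}$ is self-adjoint, and the $K$-invariants of the first space form the full dual of the $K$-invariants of the second. Thus
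\begin{equation} \label{eq gamma duality}
\Gamma(X^\bullet)\cong\Gamma(X)^\bullet .
\end{equation}
On contravariant forms, $\Gamma$ acts by tensoring with the form on $V^{\otimes m}$ and restricting to invariants. This operation is symmetric in $X$ and $Y$. Hence \eqref{eq ext duality} identifies the maps $\Gamma^0_{X,Y^\bullet}$ and $\Gamma^0_{Y,X^\bullet}$.

\section{Projective modules under $\Gamma_{n,m}$} \label{s projective}

In this section we construct a projective resolution of $\Gamma(P_\gamma)$ when $F_\gamma$ is positive.

\subsection{A computation for the generic matrix}

Let $y_l$ act on $S(\frr)\otimes V^{\otimes m}$ by $\sum_{a,b}E_{ab}\otimes E_{ba}^{(l)}$, where the first factor is multiplication in the symmetric algebra $S(\frr)$. These operators commute. Regard $\bC$ as the $\bC[y]$-module at the origin, and put
\[ T=\bigoplus_iT_i,\qquad T_i=\Tor_i^{\bC[y]}(\bC,\,S(\frr)\otimes V^{\otimes m}). \]
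Each $T_i$ is a graded representation of $S_m\times\GL(V)$. The part of degree zero in $T_0$ is $V^{\otimes m}$.

\begin{proposition} \label{prop tor}
If $\sigma_\beta\boxtimes\bS_\gamma V$ occurs in $T/V^{\otimes m}$ and $\ell(\beta)\leq n$, then $\gamma_n\leq0$.
\end{proposition}

\begin{proof}
\emph{Step 1: a family of complexes.} Let $W$ be a finite-dimensional super vector space and let $\Pi W$ be its parity shift. Regard $V$ as even, and let $A(W)$ be the free supercommutative algebra on $V^*\otimes W$. Let $e_a$ be the standard basis of $V$. Consider the two-term complex of $A(W)$-modules
\begin{equation} \label{eq two term}
A(W)\otimes\Pi W\longrightarrow A(W)\otimes V,\qquad 1\otimes\Pi w\longmapsto\sum_a(e_a^*\otimes w)\otimes e_a .
\end{equation}
Let $C(W)=A(W)\otimes(V\oplus\Pi W)^{\otimes m}$ be its $m$-th tensor power over $A(W)$. Let $S_m$ act by permuting the factors with the Koszul sign rule, twisted by the sign character. The multiplicity space of $\sigma_\beta$ is the complex
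\[ C_\beta(W)=A(W)\otimes\bS_\beta(V\oplus\Pi W), \]
where $\bS_\beta$ is the Schur functor.

The differential preserves the total degree in $W$. The terms and the differential are built from $W$ and fixed super spaces using only direct sums, tensor products, the symmetry of the tensor product, and idempotents in group algebras of symmetric groups. So the part of degree $d$ in $W$ has the form $(C_{\beta,d}\otimes W^{\otimes d})_{S_d}$. Here $C_{\beta,d}$ is a finite-dimensional complex of $\GL(V)\times S_d$-modules independent of $W$, namely the multilinear part of $C_\beta(\bC^d)$. Taking $S_d$-coinvariants is exact. Hence the total homology is
\begin{equation} \label{eq homology}
H(C_\beta(W))\cong\bigoplus_{\nu}H_{\beta,\nu}\otimes\bS_\nu W,
\end{equation}
naturally in $W$. The sum runs over all partitions $\nu$, and the $\GL(V)$-modules $H_{\beta,\nu}$ do not depend on $W$.

\emph{Step 2: odd $W$.} We claim that if $\nu\neq\emptyset$ and $\bS_\alpha V$ occurs in $H_{\beta,\nu}$, then
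\begin{equation} \label{eq inequality}
\alpha_n+\nu_1\leq0 .
\end{equation}
Take $W=\Pi V'$, where $V'$ is even of dimension $h\geq|\nu|$. Up to parity, $\bS_\nu W$ is the non-zero module $\bS_\eta V'$, where $\eta$ is the transpose of $\nu$. Let $\fru=\Hom(V',V)$, the abelian nilradical of a maximal parabolic subalgebra of $\mathfrak{gl}(V\oplus V')$. Then $A(W)=\wedge\fru^*$, and $C_\beta(W)$ is the cochain complex of $\fru$ with coefficients in $\bS_\beta(V\oplus V')$.

Kostant's theorem \cite[Theorem 5.14]{Ko61} says that every highest weight of $\GL(V)\times\GL(V')$ in the cohomology has the form $w(\beta+\rho)-\rho$ with $w\in S_{n+h}$. We may take $\rho=(-1,-2,\dots,-n-h)$. Since $\ell(\beta)\leq n$, this means that
\[ (\alpha_1-1,\dots,\alpha_n-n,\ \eta_1-n-1,\dots,\eta_h-n-h) \]
is a permutation of
\[ (\beta_1-1,\dots,\beta_n-n,\ -n-1,\dots,-n-h). \]
Let $k=\nu_1=\ell(\eta)$, so $1\leq k\leq h$. The number $-n-k$ occurs in the second sequence, hence in the first. For $j\leq k$ we have $\eta_j-n-j>-n-k$, and for $j>k$ we have $\eta_j-n-j<-n-k$. So $-n-k=\alpha_i-i\geq\alpha_n-n$ for some $i$. This proves \eqref{eq inequality}.

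\emph{Step 3: even $W$.} Take $W=V$. Identify $A(V)$ with $S(\frr)$ by $e_a^*\otimes e_b\mapsto E_{ba}$. Then \eqref{eq two term} is the operator $\sum_{a,b}E_{ab}\otimes E_{ba}$ on $S(\frr)\otimes V$. Therefore
\[ C(V)=S(\frr)\otimes V^{\otimes m}\otimes\wedge\bC^m \]
is the Koszul complex computing $T$, compatibly with $S_m$ and the diagonal action of $\GL(V)$. In \eqref{eq homology}, the term $\nu=\emptyset$ is the contribution of $V^{\otimes m}\subset T_0$. So $\bS_\gamma V$ occurs in $\bS_\alpha V\otimes\bS_\nu V$ for some $\alpha$ and $\nu$ as in Step 2. Then $\gamma-\alpha$ is a weight of $\bS_\nu V$, and $\gamma_n\leq\alpha_n+\nu_1\leq0$.
\end{proof}

\subsection{Lifting resolutions}

\begin{lemma} \label{lem lifting}
Let $M$ be an $\bH_m$-module which is the union of finite-dimensional $S_m$-stable subspaces $M_0\subset M_1\subset\cdots$ with $y_lM_j\subset M_{j+1}$ for all $l,j$. Put $T_i(M)=\Tor_i^{\bC[y]}(\bC,\gr M)$. Then $M$ has a projective resolution with terms $\bH_m\otimes_{\bC[S_m]}T_i(M)$, $0\leq i\leq m$. The augmentation restricts to the inclusion on the degree zero part $M_0$ of $T_0(M)$.
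\end{lemma}

\begin{proof}
For each $j$, choose an $S_m$-equivariant section of the surjection from $M_j$ to the degree $j$ part of $T_0(M)$. Filter $\bH_m$ by the degree in $y$. We obtain a filtered map
\[ \epsilon:\bH_m\otimes_{\bC[S_m]}T_0(M)\to M. \]
The map $\gr\epsilon:\bC[y]\otimes T_0(M)\to\gr M$ is an isomorphism on $\Tor_0$, so it is surjective by the graded Nakayama lemma. Hence $\epsilon$ is surjective on each step of the filtration. It follows that $\gr(\ker\epsilon)=\ker(\gr\epsilon)$ for the induced filtration. The long exact sequence for $\Tor$ gives $T_i(\ker\epsilon)\cong T_{i+1}(M)$ for all $i\geq 0$. Now repeat the construction with $\ker\epsilon$. It stops because $T_i(M)=0$ for $i>m$.
\end{proof}

\subsection{Image of a projective module}

\begin{theorem} \label{thm resolution}
Let $\gamma$ be a partition of $m$ with exactly $n$ parts. There is an exact sequence
\[ 0\to R_m\to\dots\to R_1\to Q_\gamma\to\Gamma_{n,m}(P_\gamma)\to0 \]
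in which each $R_i$ is a finite direct sum of modules $Q_\beta$ with $\ell(\beta)>n$. The map from $Q_\gamma$ extends the inclusion of $\sigma_\gamma=(F_\gamma\otimes V^{\otimes m})^K$.
\end{theorem}

\begin{proof}
Filter $M=\Gamma(P_\gamma)=(U(\frr)\otimes F_\gamma\otimes V^{\otimes m})^K$ by the degree in $U(\frr)$. The group $S_m$ and the operators $y_l-\Omega_{0l}$ preserve the filtration, while $\Omega_{0l}$ raises it by one. Since taking $K$-invariants is exact,
\[ \gr M=\Hom_{\GL(V)}(\bS_\gamma V,\ S(\frr)\otimes V^{\otimes m}),\qquad T_i(M)=\Hom_{\GL(V)}(\bS_\gamma V,T_i). \]
We have $\gamma_n\geq1$. By Proposition \ref{prop tor}, apart from $M_0=\sigma_\gamma\subset T_0(M)$, every $\sigma_\beta$ in any $T_i(M)$ has $\ell(\beta)>n$. By \eqref{eq SW}, no such $\sigma_\beta$ occurs in the quotient $T_0(M)$ of $\gr M$. Hence $T_0(M)=\sigma_\gamma$. In particular $\gr M$ is finitely generated over $\bC[y]$, and all $T_i(M)$ are finite-dimensional. Now apply Lemma \ref{lem lifting}.
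\end{proof}

\begin{corollary} \label{cor projective}
Let $\gamma$ be as above.
\begin{enumerate}
\item For $N\in\cA_m^{\leq n}$, restriction gives $\Hom_{\bH_m}(\Gamma(P_\gamma),N)\cong\Hom_{S_m}(\sigma_\gamma,N)$. Moreover, $\Ext^i_{\bH_m}(\Gamma(P_\gamma),N)=0$ for $i>0$.
\item For $Y\in\cM_{n,m}$, the map $\Gamma^i_{P_\gamma,Y}$ is bijective for all $i$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\Hom_{\bH_m}(R_i,N)=0$ for all $i\geq1$, which gives (1). In (2), both sides vanish for $i>0$. For $i=0$, the composite
\[ \Hom_K(F_\gamma,Y)=\Hom_{\frg,K}(P_\gamma,Y)\to\Hom_{\bH_m}(\Gamma(P_\gamma),\Gamma(Y))\cong\Hom_{S_m}(\sigma_\gamma,\Gamma(Y)) \]
is the isomorphism given by \eqref{eq SW}.
\end{proof}

\section{Equivalences of categories} \label{s equivalence}

\subsection{Serre quotients under $\Gamma_{n,m}$}

We use the following criterion \cite[Chapter III, Section 2, Proposition 5]{Ga62}, in its dual form. If an exact functor between abelian categories has a fully faithful left adjoint, then it induces an equivalence from the Serre quotient by its kernel.

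\begin{theorem} \label{thm layer}
The functor $\Gamma_{n,m}$ induces equivalences
\[ \cM_{n,m}/\cN_{n,m}\simeq\cA_m^{\leq n}/\cA_m^{\leq n-1},\qquad \HC_{n,m}/(\HC_{n,m}\cap\cN_{n,m})\simeq\cH_m^{\leq n}/\cH_m^{\leq n-1}. \]
\end{theorem}

\begin{proof}
Let $P$ be the sum of the $P_\gamma$ over the partitions $\gamma$ of $m$ with exactly $n$ parts, and let $B=\End_{\frg,K}(P)$. The functor $\Hom(P,-)$ from $\cM_{n,m}$ to right $B$-modules is exact and commutes with direct sums. Its kernel is $\cN_{n,m}$, and its left adjoint is $L\mapsto L\otimes_BP$. The unit $L\to\Hom(P,L\otimes_BP)$ is bijective for free $L$, hence for all $L$ by right exactness. So $\Hom(P,-)$ identifies $\cM_{n,m}/\cN_{n,m}$ with the category of right $B$-modules.

By Corollary \ref{cor projective}, $\Gamma(P)$ is a finitely generated projective object of $\cA_m^{\leq n}$ with endomorphism algebra $B$, and the kernel of $\Hom(\Gamma(P),-)$ on $\cA_m^{\leq n}$ is $\cA_m^{\leq n-1}$. The same argument identifies $\cA_m^{\leq n}/\cA_m^{\leq n-1}$ with the category of right $B$-modules. The natural $B$-linear isomorphism $\Hom(P,Y)\cong\Hom(\Gamma(P),\Gamma(Y))$ shows that $\Gamma$ becomes the identity functor. This proves the first equivalence.

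The two Hom functors take modules of finite length to finite-dimensional $B$-modules. Conversely, let $L$ be finite-dimensional. The algebra $Z(\frg)$ maps to the centre of $B$, and an ideal of finite codimension in $Z(\frg)$ kills $L$. This ideal kills the finitely generated module $L\otimes_BP$, which therefore has finite length. In the same way $L\otimes_B\Gamma(P)$ is finite-dimensional, since $\bH_m$ is finite over its centre. So both adjunctions restrict to modules of finite length, and the second equivalence follows.
\end{proof}

\subsection{Recovering all $(\frg,K)$-modules}

Let $D(M)=M^{S_n}$ be the derivative attached to the trivial representation of $S_n$. It is exact, maps $\cA_{m+n}^{\leq n}$ to $\cA_m^{\leq n}$, and kills $\cA_{m+n}^{\leq n-1}$. So it induces a functor $\cL_{n,m+n}\to\cL_{n,m}$. Theorem \ref{thm CW}(3) with $\beta=(1^n)$ gives a natural isomorphism
\begin{equation} \label{eq derivative}
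D(\Gamma_{n,m+n}(X\otimes\chi))\cong\Gamma_{n,m}(X).
\end{equation}
For $m\in\bZ$, an object of $\varprojlim_k\cL_{n,m+kn}$ is a family of objects $M_k\in\cL_{n,m+kn}$, indexed by the integers $k$ with $m+kn\geq0$, together with isomorphisms $D(M_{k+1})\cong M_k$. Morphisms are compatible families of morphisms.

\begin{theorem} \label{thm limit}
For every $m\in\bZ$, the functor $X\mapsto(\Gamma_{n,m+kn}(X\otimes\chi^k))_k$ is an equivalence from $\cM_{n,m}$ to $\varprojlim_k\cL_{n,m+kn}$.
\end{theorem}

\begin{proof}
Let $\cP$ be the full subcategory of $\cM_{n,m}$ on the modules $P_\gamma$ with $|\gamma|=m$. They form a family of finitely generated projective generators. Hence $X\mapsto\Hom(-,X)$ identifies $\cM_{n,m}$ with the category of $\cP$-modules, that is, of contravariant linear functors from $\cP$ to vector spaces.

Let $\cP_k\subset\cP$ be given by $\gamma_n\geq1-k$. We have $P_\gamma\otimes\chi^k=P_{\gamma+(k,\dots,k)}$. So the proof of Theorem \ref{thm layer} identifies $\cL_{n,m+kn}$ with the category of $\cP_k$-modules, in such a way that $X\mapsto\Gamma_{n,m+kn}(X\otimes\chi^k)$ becomes restriction from $\cP$ to $\cP_k$. The isomorphism \eqref{eq derivative} descends to Serre quotients and identifies $D$ with restriction from $\cP_{k+1}$ to $\cP_k$. Since $\cP$ is the increasing union of the full subcategories $\cP_k$, a $\cP$-module is the same as a compatible family of $\cP_k$-modules.
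\end{proof}

\begin{remark}
For $X\in\cM_{n,m}$, we have $\Gamma_{n,m}(X)=0$ if and only if $X\otimes\chi\in\cN_{n,m+n}$. So Theorem \ref{thm layer} also gives $\cM_{n,m}/\ker\Gamma_{n,m}\simeq\cL_{n,m+n}$. By \eqref{eq derivative}, this equivalence turns $\Gamma_{n,m}$ itself into the highest derivative $D:\cL_{n,m+n}\to\cA_m^{\leq n}$.
\end{remark}

\section{Koszul complexes under $\Gamma_{n,m}$} \label{s koszul}

\subsection{The two complexes}

Since $[\frp,\frp]\subset\frk$, the groups $\Ext^i_{\frg,K}(X,Y)$ are the cohomology of the complex
\[ C^i(X,Y)=\Hom_K(\wedge^i\frp,\Hom_\bC(X,Y)),\qquad d\phi(\xi_0,\dots,\xi_i)=\sum_j(-1)^j[\xi_j,\phi(\xi_0,\dots,\widehat{\xi_j},\dots,\xi_i)], \]
see \cite[Chapter I]{BW00}. Here $[\xi,f]=\xi\circ f-f\circ\xi$.

On the Hecke algebra side, let $s_{kl}$ be the transposition of $k$ and $l$, and put
\[ \widetilde y_l=y_l+\frac12\sum_{k<l}s_{kl}-\frac12\sum_{k>l}s_{kl}. \]
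By a theorem of Chan \cite[Proposition 3.7]{Ch16}, for any $\bH_m$-modules $M$ and $N$, the groups $\Ext^i_{\bH_m}(M,N)$ are the cohomology of the complex
\[ C^i(M,N)=\Hom_{S_m}(\wedge^i\bC^m,\Hom_\bC(M,N)),\qquad d\psi(l_0,\dots,l_i)=\sum_j(-1)^j[\widetilde y_{l_j},\psi(l_0,\dots,\widehat{l_j},\dots,l_i)]. \]
Here an index $l$ stands for the $l$-th basis vector of $\bC^m$. Both complexes come from projective resolutions of the first argument.

\begin{lemma} \label{lem tilde}
Let $p(E)=\frac12(E^t,E)\in\frp$. On $\Gamma(X)$, the element $\widetilde y_l$ acts by $\sum_{a,b}p(E_{ab})\otimes E_{ba}^{(l)}$.
\end{lemma}

\begin{proof}
Put $\Sigma=\sum_{1\leq k\leq m,\,k\neq l}\Omega_{kl}$. Since $s_{kl}$ acts by $-\Omega_{kl}$, the element $\widetilde y_l$ acts by $\Omega_{0l}+\frac12(\Sigma+n)$. Write $(0,E)=p(E)+\frac12(-E^t,E)$. On a $K$-invariant vector, the action of $(-E^t,E)$ on the factor $X$ equals $-\sum_{k=1}^mE^{(k)}$. As $\sum_{a,b}E_{ba}E_{ab}=n$, on such a vector we have
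\[ \Omega_{0l}=\sum_{a,b}p(E_{ab})\otimes E_{ba}^{(l)}-\frac12(\Sigma+n). \qedhere \]
\end{proof}

\subsection{Comparison}

To $\phi\in C^i(X,Y)$ we attach the operator
\[ f_\phi=\sum_{a_1,b_1,\dots,a_i,b_i}\phi(p(E_{a_1b_1}),\dots,p(E_{a_ib_i}))\otimes E_{b_1a_1}\otimes\dots\otimes E_{b_ia_i}. \]
The $K$-invariant tensor $\sum p(E_{ab})\otimes E_{ba}$ identifies $\frp^*$ with $\End(V)$. So $\phi\mapsto f_\phi$ is an isomorphism
\begin{equation} \label{eq cochains}
C^i(X,Y)\cong\Hom_K(X\otimes V^{\otimes i},Y\otimes V^{\otimes i})^{\mathrm{sgn}},
\end{equation}
where the superscript denotes the sign-isotypic part for the conjugation action of $S_i$. Let $C^i_-(X,Y)$ consist of those $\phi$ for which $f_\phi$ vanishes on all polynomial $K$-types of $X\otimes V^{\otimes i}$.

\begin{theorem} \label{thm koszul}
For all $X,Y\in\cM_{n,m}$, there is a natural exact sequence of complexes
\[ 0\to C^*_-(X,Y)\to C^*(X,Y)\xrightarrow{\ \Psi\ }C^*(\Gamma(X),\Gamma(Y))\to0, \]
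and $\Psi$ induces the maps $\Gamma^i_{X,Y}$ on cohomology.
\end{theorem}

\begin{proof}
For distinct $l_1,\dots,l_i$, let $\Psi(\phi)(l_1,\dots,l_i)$ be the operator $f_\phi$ applied to $X$ and the copies $l_1,\dots,l_i$ of $V$, restricted to $K$-invariants. This is alternating in the $l_j$ and $S_m$-equivariant. Operators on different copies of $V$ commute. So Lemma \ref{lem tilde} matches the $j$-th terms of the two differentials, and $\Psi$ is a map of complexes.

Let $i\leq m$. Evaluation at $(1,\dots,i)$ identifies $C^i(\Gamma(X),\Gamma(Y))$ with $\Hom_{S_{m-i}}(\Gamma(X),\Gamma(Y))^{\mathrm{sgn}}$, where $S_{m-i}$ permutes the last $m-i$ indices. Put $X'=X\otimes V^{\otimes i}$ and $Y'=Y\otimes V^{\otimes i}$. Under \eqref{eq cochains}, $\Psi$ is the sign-isotypic part of the $S_i$-equivariant map
\[ \Hom_K(X',Y')\to\Hom_{S_{m-i}}\big((X'\otimes V^{\otimes(m-i)})^K,\ (Y'\otimes V^{\otimes(m-i)})^K\big). \]
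Every $K$-type $F_\gamma$ of $X'$ has $|\gamma|=m-i$. By \eqref{eq SW}, this map is surjective, and its kernel consists of the maps vanishing on all polynomial $K$-types. For $i>m$, the target of $\Psi$ is zero and $X'$ has no polynomial $K$-type. This proves exactness.

The maps induced by $\Psi$ form a morphism of $\delta$-functors in $Y$, and so do the $\Gamma^i_{X,Y}$. They agree in degree zero. Since $\Ext^*_{\frg,K}(X,-)$ is universal, they agree in all degrees.
\end{proof}

We write $\Def^i(X,Y)=H^i(C^*_-(X,Y))$ for the defect of $\Gamma$. It vanishes for $i<0$ and fits into an exact sequence
\begin{equation} \label{eq LES}
\cdots\to\Def^i(X,Y)\to\Ext^i_{\frg,K}(X,Y)\xrightarrow{\Gamma^i_{X,Y}}\Ext^i_{\bH_m}(\Gamma(X),\Gamma(Y))\to\Def^{i+1}(X,Y)\to\cdots .
\end{equation}
The functors $C^i_-$ are exact in each variable, so $\Def^*$ has long exact sequences in each variable.

\section{Ext-groups under $\Gamma_{n,m}$} \label{s ext}

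Recall the numbers $a_t$, $b_t$, $r(X,Y)$ and $r(X)$ from \eqref{eq ranges}. Note that $a_1\leq a_0$ and $b_1\leq b_0$.

\subsection{Two lemmas}

\begin{lemma} \label{lem acyclic}
Let $P=P(F)$ and $Z$ be in $\cM_{n,m}$.
\begin{enumerate}
\item If $F$ is positive, then $\Def^i(P,Z)=\Def^i(Z,P^\bullet)=0$ for all $i$.
\item If $F$ is polynomial, then $\Def^0(P,Z)=\Def^0(Z,P^\bullet)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the pair $(P,Z)$, part (1) is Corollary \ref{cor projective}(2). Part (2) holds because an element of $\Def^0(P,Z)$ is a morphism vanishing on $F$, which generates $P$.

For the pair $(Z,P^\bullet)$, Section \ref{ss duality} identifies $\Gamma^0_{Z,P^\bullet}$ with $\Gamma^0_{P,Z^\bullet}$. So this map is bijective in case (1) and injective in case (2). It remains to treat $i>0$ in case (1). Then $\Ext^i_{\frg,K}(Z,P^\bullet)=0$ because $P^\bullet$ is injective. By \eqref{eq ext duality}, \eqref{eq gamma duality} and Corollary \ref{cor projective},
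\[ \Ext^i_{\bH_m}(\Gamma(Z),\Gamma(P^\bullet))\cong\Ext^i_{\bH_m}(\Gamma(P),\Gamma(Z^\bullet))=0 . \qedhere \]
\end{proof}

\begin{lemma} \label{lem resolution}
Every $X\in\HC_{n,m}$ has a resolution $\cdots\to P(F^1)\to P(F^0)\to X\to0$ in $\cM_{n,m}$, with each $F^i$ finite-dimensional, such that $F^i$ is positive for $i<a_1(X)$ and polynomial for $i<a_0(X)$.
\end{lemma}

\begin{proof}
Suppose that $F^0,\dots,F^{i-1}$ have been chosen, and let $Z_i$ be the $i$-th syzygy, with $Z_0=X$. It is finitely generated since $U(\frg)$ is noetherian. If $i\geq a_0(X)$, let $F^i$ be any finite-dimensional $K$-stable subspace generating $Z_i$.

Otherwise, let $t\in\{0,1\}$ be maximal with $i<a_t(X)$. All $K$-types of $F^0,\dots,F^{i-1}$ have $\gamma_n\geq t$. Let $J$ be irreducible with $\thk(J)<t$. By Lemma \ref{lem thickness}, $\Hom(P(F^j),J)=0$ for $j<i$. Hence
\begin{equation} \label{eq syzygy}
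\Hom_{\frg,K}(Z_i,J)\cong\Ext^i_{\frg,K}(X,J),
\end{equation}
and this is zero because $i<a_t(X)$. Let $Z'\subset Z_i$ be generated by the $K$-types with $\gamma_n\geq t$. If the finitely generated module $Z_i/Z'$ were non-zero, it would have an irreducible quotient, necessarily of thickness less than $t$. So $Z_i=Z'$, and we can choose a generating subspace $F^i$ all of whose $K$-types have $\gamma_n\geq t$.
\end{proof}

\subsection{The range of degrees}

\begin{theorem} \label{thm range}
Let $X,Y\in\HC_{n,m}$. Then $\Def^i(X,Y)=0$ for $i<r(X,Y)$. Equivalently, $\Gamma^i_{X,Y}$ is bijective for $i\leq r(X,Y)-2$ and injective for $i=r(X,Y)-1$.
\end{theorem}

\begin{proof}
Let $(P^j)_{j\geq0}$ be a resolution of $X$ as in Lemma \ref{lem resolution}. Let $(I^k)_{k\geq0}$ be the injective resolution of $Y$ dual to such a resolution of $Y^\bullet$, and recall that $a_t(Y^\bullet)=b_t(Y)$. Suppose that $\Def^i(X,Y)\neq0$. The exact sequence
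\[ \Def^{i-1}(Z_1,Y)\to\Def^i(X,Y)\to\Def^i(P^0,Y) \]
shows that one of its outer terms is non-zero. We iterate this, first in $X$ and then in $Y$. Since $\Def$ vanishes in negative degrees, we find $j,k\geq0$ with $j+k\leq i$ and
\[ \Def^{i-j-k}(P^j,I^k)\neq0 . \]
By Lemma \ref{lem acyclic}(1), $j\geq a_1(X)$ and $k\geq b_1(Y)$. If $i>j+k$, then $i\geq a_1(X)+b_1(Y)+1$. If $i=j+k$, then Lemma \ref{lem acyclic}(2) gives $i\geq a_0(X)+b_0(Y)$. In both cases $i\geq r(X,Y)$. The reformulation follows from \eqref{eq LES}.
\end{proof}

\subsection{Optimality}

\begin{theorem} \label{thm exact range}
Let $X\in\HC_{n,m}$ with $r=r(X)<\infty$. There is an irreducible $J\in\HC_{n,m}$ such that $\Gamma^{r-1}_{X,J}$ is not surjective or $\Gamma^r_{X,J}$ is not injective. Consequently, for any $X\in\HC_{n,m}$, the maps $\Gamma^i_{X,Y}$ are bijective for all $i$ and all $Y\in\HC_{n,m}$ if and only if $a_1(X)=\infty$.
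\end{theorem}

\begin{proof}
If $r=a_0(X)$, choose $J$ with $\thk(J)<0$ and $\Ext^r_{\frg,K}(X,J)\neq0$. Then $\Gamma(J)=0$, so $\Gamma^r_{X,J}$ is not injective.

Otherwise $r-1=a_1(X)<a_0(X)$. Then there is an irreducible $J'=J(\lambda_L,\lambda_R)$ with $\thk(J')=0$ and $\Ext^{r-1}_{\frg,K}(X,J')\neq0$. By Theorem \ref{thm range}, $\Gamma^{r-1}_{X,J'}$ is injective, so $\Ext^{r-1}_{\bH_m}(\Gamma(X),\Gamma(J'))\neq0$. Choose $j$ with $\lambda_{L,j}=\lambda_{R,j}$, and define $J$ by replacing both of these entries with a number $c$. The multisegment does not change, so $\Gamma(J)\cong\Gamma(J')$ by Theorem \ref{thm CW}(2). For all but finitely many $c$, no composition factor of $X$ has the infinitesimal character of $J$. Then $\Ext^{r-1}_{\frg,K}(X,J)=0$, and $\Gamma^{r-1}_{X,J}$ is not surjective.

The last assertion follows from this and Theorem \ref{thm range}, as $r(X)=\infty$ exactly when $a_1(X)=\infty$.
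\end{proof}

We next show that the first term of $r(X,Y)$ is attained. The second is treated in Section \ref{ss characters}.

\begin{proposition} \label{prop sharp one}
Suppose that $a_0(X)=a_1(X)=a<\infty$. Then $r(X,X^\bullet)=2a$ and $\Def^{2a}(X,X^\bullet)\neq0$.
\end{proposition}

\begin{proof}
The first claim follows from $b_t(X^\bullet)=a_t(X)$. In Lemma \ref{lem resolution}, the modules $F^0,\dots,F^{a-1}$ are positive. By Lemma \ref{lem acyclic}(1) and dimension shifting, $\Def^{2a}(X,X^\bullet)\cong\Def^0(Z_a,Z_a^\bullet)$. The isomorphism \eqref{eq syzygy} holds for $i=a$ and $\thk(J)\leq 0$, so $Z_a$ has an irreducible quotient $J$ with $\thk(J)<0$. The composite $Z_a\twoheadrightarrow J\cong J^\bullet\hookrightarrow Z_a^\bullet$ is non-zero and is killed by $\Gamma$.
\end{proof}

For example, the standard module $X((3,1),(2,0))$ of $\GL_2(\bC)$ is a non-split extension of $X=J((3,1),(2,0))$ by $J((3,1),(0,2))$. These have thickness $1$ and $-1$, so the proposition applies to $X$ with $a=1$.

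\section{Infinitesimal characters} \label{s blocks}

Fix $\lambda=(\lambda_L,\lambda_R)$ with $J(\lambda_L,\lambda_R)\in\HC_{n,m}$. The category $\HC_\lambda$ consists of the modules of finite length whose composition factors have the form $J(\lambda_L,w\lambda_R)$, with $w\in S_n$ and $\lambda_L-w\lambda_R\in\bZ^n$. It is a direct summand of $\HC_{n,m}$. By Theorem \ref{thm CW}(2), $\cH_\lambda$ consists of the finite-dimensional modules whose composition factors have the form $\St(\frm(\lambda_L,w\lambda_R))$ with $\lambda_L-w\lambda_R\in\bZ^n_{\geq0}$.

\begin{definition}
We say that $\lambda$ is \textbf{disjoint} if $\lambda_{L,i}\neq\lambda_{R,j}$ for all $i,j$. We say that $\lambda$ is \textbf{thick} if $\lambda_{L,i}-\lambda_{R,j}\notin\bZ_{\leq0}$ for all $i,j$.
\end{definition}

The thickened parameters of \cite[Definition 9.1]{CW23} allow $\lambda_{L,i}=\lambda_{R,j}$. The next theorem shows that this boundary case must be excluded.

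\subsection{The disjoint case}

\begin{theorem} \label{thm disjoint}
Suppose that $\Gamma$ is non-zero on $\HC_\lambda$. If $\lambda$ is disjoint, then $\HC_\lambda/\ker\Gamma\to\cH_\lambda$ is an equivalence, and $\cH_\lambda$ consists of all modules in $\cH_m^{\leq n}$ with one given generalized central character. If $\lambda$ is not disjoint, this functor is not fully faithful.
\end{theorem}

\begin{proof}
After permuting $\lambda_R$, we may assume that $\mu=\lambda_L-\lambda_R\in\bZ^n_{\geq0}$.

Suppose that $\lambda$ is disjoint. The central character of $\St(\frm)$ is the multiset $\omega$ of all entries of the segments of $\frm$. Put
\[ f_\omega(u)=\prod_{c\in\omega}\frac{u-c-\frac12}{u-c+\frac12}. \]
This function determines $\omega$, because a periodic rational function is constant. For $\frm=\frm(\lambda'_L,\lambda'_R)$, the product telescopes to
\[ f_\omega(u)=\prod_{i=1}^n\frac{u-\lambda'_{L,i}}{u-\lambda'_{R,i}}. \]
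Now let $\omega$ be the central character of $\Gamma(J(\lambda_L,\lambda_R))$. For $\lambda'=\lambda$ the above fraction is in lowest terms. Hence, for an irreducible $J'\in\HC_{n,m}$ with $\Gamma(J')\neq0$, the module $\Gamma(J')$ has central character $\omega$ if and only if $J'\in\HC_\lambda$. Every irreducible module of level at most $n$ is such a $\Gamma(J')$, as its multisegment has at most $n$ segments and can be completed by empty ones.

So $\cH_\lambda$ is the direct summand of $\cH_m^{\leq n}$ with generalized central character $\omega$, and $\Gamma$ maps the complement of $\HC_\lambda$ to the complement of $\cH_\lambda$. No irreducible module in $\HC_\lambda$ has thickness zero. Therefore $\HC_\lambda\cap\cN_{n,m}=\HC_\lambda\cap\ker\Gamma$ and $\cH_\lambda\cap\cH_m^{\leq n-1}=0$. The required equivalence is now a direct summand of the second equivalence in Theorem \ref{thm layer}.

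Suppose instead that $\lambda_{L,i}=\lambda_{R,j}=c$. If $i\neq j$, exchange $\lambda_{R,i}$ and $\lambda_{R,j}$. This replaces $(\mu_i,\mu_j)$ by $(0,\mu_i+\mu_j)$. After reordering, we obtain a principal series $X=X'\times\chi_{c,c}$ in $\HC_\lambda$ with $\Gamma(X)\neq0$, where $X'$ is absent if $n=1$. Put
\[ Y=X'\times\widetilde\chi,\qquad \widetilde\chi(z)=\chi_{c,c}(z)\begin{pmatrix}1&\log|z|\\0&1\end{pmatrix}. \]
We have $\Gamma_{1,0}(\widetilde\chi)=\bC^2$ and $\Gamma_{1,k}(\widetilde\chi)=0$ for $k>0$. So $\Gamma(Y)\cong\Gamma(X\oplus X)$ by Theorem \ref{thm CW}(1). On the other hand, the central element $\zeta=(I_n,I_n)\in\frg$ acts on $X$ by a scalar $\epsilon$, and the image of $\zeta-\epsilon$ on $Y$ is isomorphic to $X$. Thus, in $\HC_\lambda/\ker\Gamma$, the natural endomorphism $\zeta-\epsilon$ is zero on $X\oplus X$ and non-zero on $Y$. These two objects are not isomorphic but have isomorphic images, so the functor is not fully faithful.
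\end{proof}

\subsection{The thick case}

\begin{theorem} \label{thm thick}
The following are equivalent:
\begin{enumerate}
\item $\lambda$ is thick;
\item $\Gamma$ is fully faithful on $\HC_\lambda$;
\item $\Gamma:\HC_\lambda\to\cH_\lambda$ is an equivalence;
\item $\Gamma^i_{X,Y}$ is bijective for all $i$, whenever $X,Y\in\HC_{n,m}$ and one of them lies in $\HC_\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Then $\lambda$ is disjoint and every irreducible module in $\HC_\lambda$ has positive thickness. So $\Gamma$ kills no non-zero object of $\HC_\lambda$, and Theorem \ref{thm disjoint} gives (3). By Wigner's lemma, $a_t$ and $b_t$ are infinite on $\HC_\lambda$, so Theorem \ref{thm range} gives (4). Each of (3) and (4) implies (2).

Assume (2). By Theorem \ref{thm disjoint}, $\lambda$ is disjoint. If some $\lambda_{L,i}-\lambda_{R,j}$ were a negative integer, exchanging $\lambda_{R,i}$ and $\lambda_{R,j}$ would give an irreducible module in $\HC_\lambda$ of negative thickness. It would be killed by $\Gamma$, contrary to faithfulness. This proves (1).
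\end{proof}

\section{Standard modules} \label{s standard}

We now show that a standard module needs no condition on its infinitesimal character. The following orthogonality is known (cf.\ \cite{Ka17}). We include a short proof.

\begin{lemma} \label{lem orthogonal}
If $\Ext^i_{\bH_m}(\Std(\frm),\Std(\frn)^\bullet)\neq0$ for some $i$, then $\frm=\frn$.
\end{lemma}

\begin{proof}
Order $\bC$ lexicographically by real and imaginary parts. List the segments $\Delta_1,\dots,\Delta_k$ of $\frm$ so that the pairs (left endpoint, length) are lexicographically non-increasing, and do the same for $\frn$. Read each segment as an increasing word. Say that $\frn$ \emph{fits} $\frm$ if some shuffle of the segments of $\frn$ is a concatenation of $k$ blocks, the $j$-th block being a rearrangement of $\Delta_j$.

The $\bC[y]$-weights of $\Std(\frn)^\bullet$ are those of $\Std(\frn)$, which are the shuffles of the segments of $\frn$. By Frobenius reciprocity, the hypothesis implies that the central character of $\St(\Delta_1)\boxtimes\dots\boxtimes\St(\Delta_k)$ occurs in the restriction of $\Std(\frn)^\bullet$ to the parabolic subalgebra. So $\frn$ fits $\frm$. By \eqref{eq ext duality}, $\frm$ also fits $\frn$.

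Let $\Delta$ and $\Delta'$ be the last segments of $\frm$ and $\frn$. Both begin at the smallest entry $c$ of the common central character. In a shuffle showing that $\frn$ fits $\frm$, the last block contains a letter $c$. This is the first letter of some segment $\Delta''$ of $\frn$, so all letters of $\Delta''$ lie in the last block. Hence $\Delta'\subset\Delta''\subset\Delta$. By symmetry the three segments are equal, and the last block consists exactly of the letters of $\Delta''$. Deleting it, we see that $\frn-\{\Delta\}$ fits $\frm-\{\Delta\}$, and the converse holds by symmetry. The lemma follows by induction.
\end{proof}

\begin{theorem} \label{thm standard}
Let $X=X(\lambda_L,\lambda_R)\in\HC_{n,m}$ be a standard module with $\lambda_{L,j}-\lambda_{R,j}\geq1$ for all $j$. Then $a_1(X)=\infty$. Hence $\Gamma^i_{X,Y}$ is bijective for all $i$ and all $Y\in\HC_{n,m}$.
\end{theorem}

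\begin{proof}
By Wigner's lemma, it suffices to prove $\Ext^*_{\frg,K}(X,J)=0$ for the finitely many irreducible modules $J=J(\lambda'_L,\lambda'_R)\in\HC_\lambda$ with $\thk(J)\leq0$. Let $X_J$ be a standard module with quotient $J$. Choose $k$ so large that the infinitesimal character of $X\otimes\chi^k$ is thick. By Theorem \ref{thm CW}(2),
\[ \Gamma_{n,m+kn}(X\otimes\chi^k)=\Std(\frm),\qquad \Gamma_{n,m+kn}(X_J\otimes\chi^k)=\Std(\frn). \]
All segments of $\frm$ have length greater than $k$, while $\frn$ has a segment of length at most $k$. So $\frm\neq\frn$. Theorem \ref{thm thick}, \eqref{eq gamma duality} and Lemma \ref{lem orthogonal} give
\[ \Ext^*_{\frg,K}(X,X_J^\bullet)\cong\Ext^*_{\bH_{m+kn}}(\Std(\frm),\Std(\frn)^\bullet)=0 . \]
The module $J\cong J^\bullet$ embeds in $X_J^\bullet$. By Lemma \ref{lem thickness}, every composition factor of the cokernel has non-positive thickness and a larger value of $\|\lambda'_L-\lambda'_R\|$. Descending induction on this norm gives $\Ext^*_{\frg,K}(X,J)=0$. The last assertion follows from Theorem \ref{thm range}.
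\end{proof}

\section{Applications} \label{s applications}

\subsection{The derived category of $\bH_m$}

Let $m\geq1$, and let $D^b(\bH_m)$ be the bounded derived category of finitely generated $\bH_m$-modules. For $1\leq n\leq m$, consider the finite direct sums of the modules $P_\gamma$ of $\GL_n(\bC)$, where $\gamma$ is a partition of $m$ with exactly $n$ parts. Let $\cW_{n,m}$ be the homotopy category of bounded complexes of such sums. Since the $P_\gamma$ are projective, it is a full triangulated subcategory of $D^b(\cM_{n,m})$.

\begin{theorem} \label{thm SOD}
Each functor $\Gamma_{n,m}:\cW_{n,m}\to D^b(\bH_m)$ is fully faithful, and there is a semiorthogonal decomposition
\[ D^b(\bH_m)=\big\langle\,\Gamma_{1,m}(\cW_{1,m}),\ \Gamma_{2,m}(\cW_{2,m}),\ \dots,\ \Gamma_{m,m}(\cW_{m,m})\,\big\rangle . \]
That is, the images generate $D^b(\bH_m)$, and every morphism from the $n$-th image to the $n'$-th image is zero when $n'<n$.
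\end{theorem}

\begin{proof}
Full faithfulness and the vanishing of morphisms can be checked on shifts of the generators. The first is Corollary \ref{cor projective}(2). For the second, let $\ell(\gamma)=n$ and let $N$ be a module in the image of $\Gamma_{n',m}$. Then $N$ has level less than $n$, so Corollary \ref{cor projective}(1) gives $\Ext^*_{\bH_m}(\Gamma_{n,m}(P_\gamma),N)=0$.

By Theorem \ref{thm resolution} and descending induction on $\ell(\gamma)$, the triangulated category generated by the images contains every $Q_\gamma$. A finitely generated module $M$ has a filtration as in Lemma \ref{lem lifting} with $\gr M$ finitely generated. So $M$ has a finite resolution by finite sums of the $Q_\gamma$.
\end{proof}

Stratifications of the module category of $\bH_m$ by standard modules were studied by Kato \cite{Ka17} and used in \cite{Fu18}. The new point in Theorem \ref{thm SOD} is that the pieces are realized inside the representation theory of the groups $\GL_n(\bC)$, for all central characters at once.

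\subsection{Tensor products}

\begin{corollary} \label{cor tensor}
Let $\beta$ be a partition of $j$ with $\ell(\beta)\leq n$. Let $X\in\HC_{n,m+j}$, and let $Y\in\HC_{n,m}$ lie in $\HC_\lambda$ with $\lambda$ thick. Then for all $i$,
\[ \Ext^i_{\frg,K}(X\otimes\bS_\beta V,\,Y)\cong\Ext^i_{\bH_m}\big(\mathbf{BZ}_{\sigma_\beta}(\Gamma_{n,m+j}(X)),\,\Gamma_{n,m}(Y)\big). \]
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm thick}(4) with Theorem \ref{thm CW}(3).
\end{proof}

For irreducible $Y$, thickness is no restriction, because the left side is unchanged when $X$ and $Y$ are both twisted by $\chi^k$. Take $i=0$, and take $\beta=(j)$ or $(1^j)$. In the proof of \cite[Corollary 11.2]{CW23}, the left side is bounded above by the right side. This gives a list of candidates for the irreducible quotients of $X\otimes S^jV$ and $X\otimes\wedge^jV$, and Chan-Wong expected that all of them occur. Corollary \ref{cor tensor} shows that they do.

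\subsection{Unitary characters} \label{ss characters}

Let $\Spe_{n,d}(g)=(\det g/|\det g|)^d$ with $d\geq1$. Its only $K$-type is $F_{(d,\dots,d)}$, and its parameter satisfies $\lambda_{L,i}-\lambda_{R,j}=d+j-i$. So its infinitesimal character is thick if and only if $d\geq n$. The remaining cases show that the second term of $r(X,Y)$ is attained, for arbitrarily large values.

\begin{proposition} \label{prop sharp two}
Let $X=\Spe_{n,d}$ with $1\leq d<n$, and let $m=nd$. Then
\[ r(X,X)=a_1(X)+b_1(X)+1=2d+1<a_0(X)+b_0(X), \]
and $\Gamma^{2d+1}_{X,X}$ is not injective.
\end{proposition}

\begin{proof}
If $\Ext^i_{\frg,K}(X,J)\neq0$, then $J$ shares a $K$-type with $\wedge^i\frp\otimes X$. All coordinates of all weights of the latter are at least $d-i$. So $\thk(J)\geq d-i$ by Lemma \ref{lem thickness}. Since $X^\bullet\cong X$, we get $a_1(X)=b_1(X)\geq d$ and $a_0(X)=b_0(X)\geq d+1$. By Theorem \ref{thm range}, it now suffices to prove that $\Gamma^{2d+1}_{X,X}$ is not injective.

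As an $S_m$-module, $\Gamma_{n,m}(X)$ is $\sigma_{(d^n)}$, and $y_1$ acts on it by the scalar $(n-d)/2$. This determines the module, since $S_m$ and $y_1$ generate $\bH_m$. Hence the Iwahori-Matsumoto involution $s_l\mapsto-s_l$, $y_l\mapsto-y_l$ carries it to $\Gamma_{d,m}(\Spe_{d,n})$. The character $\Spe_{d,n}$ of $\GL_d(\bC)$ has thick infinitesimal character, so Theorem \ref{thm thick} applies to it.

The self-extensions of a character of $\GL_k(\bC)$ are given by $(\wedge\,\mathfrak{gl}_k^*)^{\GL_k}$, which has Poincar\'e polynomial $\prod_{j=1}^k(1+q^{2j-1})$. So the source and the target of $\Gamma^*_{X,X}$ have Poincar\'e polynomials
\[ \prod_{j=1}^n(1+q^{2j-1})\qquad\text{and}\qquad\prod_{j=1}^d(1+q^{2j-1}). \]
The coefficient of $q^{2d+1}$ in the first exceeds that in the second by one.
\end{proof}

\begin{remark}
The modules $\Gamma_{n,nd}(\Spe_{n,d})$ are the Speh modules. Their self-extensions are also computed, directly from the Koszul complex, by Chan-Zhou \cite{CZ26}.
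\end{remark}

\begin{thebibliography}{DHXZ25}

\bibitem[ABW82]{ABW82} K. Akin, D. Buchsbaum and J. Weyman, Schur functors and Schur complexes, Adv. Math. {\bf 44} (1982), 207-278.

\bibitem[AS98]{AS98} T. Arakawa and T. Suzuki, Duality between $\mathfrak{sl}_n(\bC)$ and the degenerate affine Hecke algebra, J. Algebra {\bf 209} (1998), 288-304.

\bibitem[Bo76]{Bo76} A. Borel, Admissible representations of a semi-simple group over a local field with vectors fixed under an Iwahori subgroup, Invent. Math. {\bf 35} (1976), 233-259.

\bibitem[BW00]{BW00} A. Borel and N. Wallach, Continuous cohomology, discrete subgroups, and representations of reductive groups, second edition, Amer. Math. Soc., 2000.

\bibitem[Ch16]{Ch16} K.Y. Chan, Duality for Ext-groups and extensions of discrete series for graded Hecke algebras, Adv. Math. {\bf 294} (2016), 410-453.

\bibitem[CW23]{CW23} K.Y. Chan and K.D. Wong, On the Lefschetz principle for $\GL(n,\bC)$ and $\GL(m,\mathbb Q_p)$, arXiv:2305.15766.

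\bibitem[CZ26]{CZ26} K.Y. Chan and P. Zhou, On Ext-groups between Arthur-type modules of the graded Hecke algebra of type $A$, arXiv:2611.22961.

\bibitem[CKL08]{CKL08} S.-J. Cheng, J.-H. Kwon and N. Lam, A BGG-type resolution for tensor modules over general linear superalgebra, Lett. Math. Phys. {\bf 84} (2008), 75-87.

\bibitem[CT12]{CT12} D. Ciubotaru and P. Trapa, Duality for $\GL(n,\mathbb R)$, $\GL(n,\mathbb Q_p)$, and the degenerate affine Hecke algebra for $\mathfrak{gl}(n)$, Amer. J. Math. {\bf 134} (2012).

\bibitem[DHXZ25]{DHXZ25} T. Deng, C. Huang, B. Xu and Q. Zhao, On a geometric comparison of representations of complex and $p$-adic $\GL_n$, arXiv:2504.15653.

\bibitem[Fu18]{Fu18} R. Fujita, Tilting modules of affine quasi-hereditary algebras, Adv. Math. {\bf 324} (2018), 241-266.

\bibitem[Ga62]{Ga62} P. Gabriel, Des cat\'egories ab\'eliennes, Bull. Soc. Math. France {\bf 90} (1962), 323-448.

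\bibitem[Hu24]{Hu24} C. Huang, Comparing translation and Jacquet functor over general linear groups, arXiv:2410.10129.

\bibitem[Ka17]{Ka17} S. Kato, An algebraic study of extension algebras, Amer. J. Math. {\bf 139} (2017), 567-615.

\bibitem[KV95]{KV95} A. Knapp and D. Vogan, Cohomological induction and unitary representations, Princeton University Press, 1995.

\bibitem[Ko61]{Ko61} B. Kostant, Lie algebra cohomology and the generalized Borel-Weil theorem, Ann. of Math. {\bf 74} (1961), 329-387.

\bibitem[Lu89]{Lu89} G. Lusztig, Affine Hecke algebras and their graded version, J. Amer. Math. Soc. {\bf 2} (1989), 599-635.

\bibitem[Ze80]{Ze80} A. Zelevinsky, Induced representations of reductive $p$-adic groups II, Ann. Sci. \'Ecole Norm. Sup. {\bf 13} (1980), 165-210.

\bibitem[Zh74]{Zh74} D.P. Zhelobenko, Harmonic analysis on complex semisimple Lie groups, Moscow, 1974.

\end{thebibliography}
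\end{document}
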